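# A short proof of Lins' minimax theorem for the projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lins proved that in an Eulerian graph embedded in the projective plane, the maximum number of edge-disjoint one-sided circuits equals the minimum number of edges meeting all one-sided circuits. We give a short self-contained proof. Its core uses only the triangle inequality and the fact that two closed curves on the sphere cross an even number of times. An appendix gives a short proof of Lins' theorem on Gauss codes.

## 1. Introduction

Let $\mathbb P$ be the projective plane, obtained from the sphere $\mathbb S$ by identifying each point $x$ with $-x$. A closed curve in $\mathbb P$ is *one-sided* (orientation-reversing) if it lifts to a path between antipodal points.

Let $G$ be a finite graph embedded in $\mathbb P$, with loops and parallel edges allowed. Define:

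- $\nu(G)$, the maximum number of pairwise edge-disjoint one-sided circuits of $G$;
- $\tau(G)$, the minimum size of an edge set meeting every one-sided circuit;
- $\lambda(G)$, the minimum number of crossings of $G$ with a one-sided closed curve that avoids the vertices.

**Theorem 1** (Lins [1, Theorem 4.5], [2]). *If every vertex of $G$ has even degree, then $\nu(G)=\tau(G)=\lambda(G)$.*

We do not assume that $G$ is connected or that its faces are discs. When the faces are discs, as in [1], $\lambda(G)$ is the length of a shortest one-sided circuit of the dual graph. So Theorem 1 contains both forms of Theorem 4.5 of [1].

### Previous proofs

I know of three routes to Theorem 1.

1. **Removing lenses.** Lins [1, 2] finds a disc bounded by at most two straight-ahead paths, passes to a minimal such disc, and splits one of its corners. A rerouting argument shows that this preserves $\lambda$. A case analysis shows that when no such disc exists, the graph is an arrangement of pseudolines, and that case is solved directly. This occupies Sections 4.D and 4.E of [1]. Cossarini [9] discusses this method alongside Steinitz's.

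2. **Planar multiflows.** The Okamura–Seymour theorem [3] says that, under an Eulerian condition, the cut condition suffices for edge-disjoint paths in a plane graph with all terminals on one face. One cuts $\mathbb P$ along a shortest one-sided curve, verifies the cut condition, and applies that theorem; see [4, Chapter 74]. This is the simplest route I know. The two theorems are equivalent, however, so the work lies in proving the Okamura–Seymour theorem. Its standard proof is an induction with a reduction to the 2-connected case, an extremal choice of a tight cut and a demand, and an uncrossing argument for cuts.

3. **More general theorems.** Theorem 1 also follows from harder results of Schrijver on the Klein bottle [5], of de Graaf and Schrijver on arbitrary surfaces [6], and of Geelen and Guenin on signed graphs [7].

### What is new

The contribution is the proof. Like Lins, we view $G$ as a system of curves and remove crossings for as long as possible. But we never locate a removable crossing, and we never determine the shape of the final system. Instead, a two-line inequality shows that a dual distance function cannot have a saddle at an unremovable crossing (Step 2 below). It follows that a shortest one-sided curve meets each curve of the system at most once (Step 3), which gives the theorem.

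These two steps replace the lenses and pseudolines of the first route, and the multiflow theorem and cut conditions of the second. I have not found them in the literature. No result from the references is used.

Several ingredients are borrowed. The smoothing strategy is Lins'. Systems that are minimal under smoothing, and their shortest curves, are also studied in [10], and crossing numbers are treated as a metric in [6, 9]. Partitioning a bipartite graph according to the nearer end of an edge is an idea of Djoković [8].

## 2. Conventions

Curves are piecewise smooth and, unless otherwise indicated, in general position. We use two elementary topological facts.

**(A)** Two closed curves on $\mathbb S$ cross an even number of times. Two closed curves on $\mathbb P$ cross an odd number of times if and only if both are one-sided.

**(B)** If a one-sided closed curve is cut into closed curves at its visits to a point, then one of the pieces is one-sided. In particular, a one-sided closed walk in a graph contains a one-sided circuit.

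A *system* is a finite family $\Gamma$ of closed curves in $\mathbb P$ whose intersections and self-intersections are finitely many transverse double points. Its *width* is the minimum number of crossings of $\Gamma$ with a one-sided closed curve.

A double point has four *corners*. To *smooth* it is to replace the crossing $\times$ by two disjoint arcs $)($, which opens a passage between two opposite corners. Each double point has two smoothings.

## 3. Minimal systems

**Proposition 2.** *Let $\Gamma$ be a system of width $k$. Suppose that both smoothings of every double point have width less than $k$. Then at least $k$ of the curves of $\Gamma$ are one-sided.*

*Proof.* Assume $k\ge1$. Let $\tilde\Gamma$ be the preimage of $\Gamma$ in $\mathbb S$, again a family of closed curves. Call the components of its complement *regions*. For regions $x,y$, let $d(x,y)$ be the least number of times that a path from $x$ to $y$, avoiding double points, crosses $\tilde\Gamma$. As an argument of $d$, a point or a corner stands for the region containing it.

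The function $d$ is a metric, and by the definition of width,

$$\min_x d(x,-x)=k. \tag{1}$$

By (A), all paths between two given regions have the same parity of crossings. Hence $d(x,\cdot)$ changes by exactly $1$ across each arc of $\tilde\Gamma$.

Let $v$ be a double point of $\tilde\Gamma$, with corners $a,b,a',b'$ in cyclic order. The corners need not lie in distinct regions.

```
      b  |  a
    -----v-----
      a' |  b'
```

**Step 1.** *There is a path $Q$ from $v$ to $-v$ that leaves through $a$, arrives through $-a'$, and in between crosses $\tilde\Gamma$ fewer than $k$ times.*

In $\mathbb P$, smooth the image of $v$ so as to open a passage between $a$ and $a'$. By hypothesis, some one-sided closed curve crosses the new system fewer than $k$ times. Pinch the passage shut, restoring $\Gamma$. The curve may now visit the double point, but only through the corners $a$ and $a'$. Elsewhere it crosses $\Gamma$ fewer than $k$ times. It must visit the double point, because $\Gamma$ has width $k$.

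Cut the curve at these visits, keep a one-sided piece by (B), and lift that piece to a path from $v$ to $-v$. This path leaves through $p$ and arrives through $-q$, for some $p,q\in\{a,a'\}$. By (1), $p\neq q$. So either the path or the reverse of its antipodal image is the required $Q$.

**Step 2.** *For every region $x$,*

$$d(x,a)+d(x,a')=d(x,b)+d(x,b'). \tag{2}$$

Around $v$, consecutive values of $d(x,\cdot)$ differ by $1$. Their cyclic pattern is therefore either $m,m+1,m+2,m+1$, which satisfies (2), or the saddle $m,m+1,m,m+1$. Suppose it is a saddle. Step 1 applies to either pair of opposite corners, so we may assume that

$$d(x,b)=d(x,b')=m,\qquad d(x,a)=d(x,a')=m+1.$$

Take paths $R$ and $R'$ from a point of $x$ to $v$, arriving through $b$ and $b'$ respectively, each with $m$ crossings before $v$. Together they form a closed curve that passes through $v$ from $b$ to $b'$. The paths $Q$ and $-Q$ form a closed curve that passes through $v$ from $a'$ to $a$.

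These two closed curves cross at $v$. By (A), they cross at another point $z$, which by general position is not on $\tilde\Gamma$. Interchanging $a$ with $a'$, or $b$ with $b'$, if necessary, we may assume that $z$ lies on $Q$ and on $R$. Since $R$ is a shortest path,

$$d(z,a')\le d(z,b)+1=m+1-d(x,z)=d(x,a)-d(x,z)\le d(z,a).$$

Since $z$ lies on $Q$, it follows that

$$d(a',-a')\le d(a',z)+d(z,-a')\le d(a,z)+d(z,-a')<k.$$

This contradicts (1), and (2) is proved.

**Step 3.** *Let $W$ be a one-sided closed curve that crosses $\Gamma$ exactly $k$ times. Then $W$ crosses each curve of $\Gamma$ at most once.*

Consider a point of $\tilde\Gamma$ other than a double point, with regions $y$ and $y'$ on its two sides. Its *split* is the unordered partition of all regions into those nearer to $y$ and those nearer to $y'$. Equation (2) can be written in the two forms

$$d(x,a)-d(x,b)=d(x,b')-d(x,a'),\qquad d(x,a)-d(x,b')=d(x,b)-d(x,a').$$

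These say that the split does not change as we go straight through a double point. Thus *the split is constant along each curve of $\tilde\Gamma$.*

The preimage of $W$ is a closed curve that passes through regions $x_i$ $(i\in\mathbb Z)$, with $x_{i+k}=-x_i$. Let $e_i$ be its crossing with $\tilde\Gamma$ between $x_{i-1}$ and $x_i$, so that $e_{i+k}=-e_i$. Any $k$ consecutive steps join antipodal regions, so by (1) they form a shortest path. Hence

$$d(x_i,x_j)=|i-j|\qquad\text{whenever } |i-j|\le k.$$

The split at $e_i$ therefore has $x_{i-k},\dots,x_{i-1}$ in one class and $x_i,\dots,x_{i+k-1}$ in the other. So it separates $x_{j-1}$ from $x_j$ exactly when $j\equiv i \pmod k$. In particular, $e_i$ and $e_j$ have different splits if $i\not\equiv j\pmod k$.

Suppose that a curve of $\Gamma$ crosses $W$ at two different points. An arc of that curve between the two points lifts to an arc from some $e_i$ to some $e_j$ with $i\not\equiv j\pmod k$. But the split is constant along this arc, a contradiction. This proves Step 3.

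Thus $k$ different curves of $\Gamma$ cross $W$ exactly once each. By (A), they are one-sided. ∎

## 4. Proof of Theorem 1

Clearly $\nu\le\tau$. By (A), the edges crossed by a one-sided closed curve meet every one-sided circuit, so $\tau\le\lambda$. It remains to prove $\nu\ge\lambda$.

Choose small disjoint discs around the vertices of $G$. A *resolution* is a system that coincides with $G$ outside these discs.

*Some resolution has width at least $\lambda$.* At a vertex of degree $2r$, there are $2r$ edge ends on the boundary of the disc. Join each end to the opposite one, using $r$ arcs in general position inside the disc. Call the resulting system $\Gamma_0$.

Consider a one-sided closed curve, and a passage of it through one of the discs. The endpoints of the passage divide the boundary circle into two parts, one of which contains $s\le r$ edge ends. The opposite ends all lie in the other part, so the passage crosses at least $s$ arcs of $\Gamma_0$. Reroute it just outside the disc along the first part, where it has exactly $s$ crossings. Doing this for every passage gives a one-sided closed curve that avoids the discs and has no more crossings than before. It has at least $\lambda$ crossings, so $\Gamma_0$ has width at least $\lambda$.

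Among all resolutions of width at least $\lambda$, choose $\Gamma$ with the fewest double points. Any smoothing of $\Gamma$ is a resolution with fewer double points, so it has width less than $\lambda$. By Proposition 2, $\Gamma$ contains at least $\lambda$ one-sided curves.

Shrink the discs back to vertices. These curves become one-sided closed walks in $G$. They are pairwise edge-disjoint, because $\Gamma$ traverses each edge exactly once. By (B), each contains a one-sided circuit. Hence $\nu\ge\lambda$. ∎

## 5. Consequences

The corollary and the polynomial algorithm that accompany Theorem 4.5 in [1] also follow.

**Corollary 3.** *For any graph $G$ embedded in $\mathbb P$, the maximum size of a family of one-sided circuits using each edge at most twice is $2\tau(G)$. Repetitions are allowed in the family.*

*Proof.* Such a family has at most $2\tau(G)\le2\lambda(G)$ members. Replace each edge by two parallel edges bounding a thin digon. This makes all degrees even and doubles $\lambda$, so Theorem 1 gives a family with $2\lambda(G)$ members. ∎

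**Algorithm.** Suppose $G$ has $m$ edges and its faces are discs. Run a breadth-first search from each face $x$ to $-x$ in the dual of the lift of $G$ to $\mathbb S$. This finds $\lambda$ and a minimum edge set meeting all one-sided circuits.

To find the circuits, start from $\Gamma_0$, which has $O(m^2)$ double points if its arcs are drawn as chords. Perform smoothings that keep the width at least $\lambda$ until none is left. By (1), each test is again a set of breadth-first searches, and a smoothing only identifies two antipodal pairs of dual vertices. Finally, read off the one-sided curves and extract a one-sided circuit from each. All this takes polynomial time. I claim no improvement on known running times.

## Appendix. The Gauss code theorem

The thesis [1] also calls its Theorem 3.1 a main theorem. It is independent of Theorem 1, and we prove it here so that both are covered.

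The planar case is due to Rosenstiehl, and later treatments include [11, 12]. The ingredients below are known. The face count (4) is a case of the Cohn–Lempel equality [13] as extended by Traldi [14], and Manturov [15] applies such counts to checkerboard embeddings. Formula (5) is Theorem 3.3(a) of [1]. We prove both directly.

A *Gauss code* $X$ is a cyclic word in which each of $n\ge1$ symbols occurs twice. Two symbols are *interlaced* if their occurrences alternate. Let $i(y)$ be the set of symbols interlaced with $y$. A *realization* of $X$ is a closed curve on a closed surface such that:

- its transverse double points are visited in the order $X$;
- its faces are discs, and can be coloured black and white so that each edge has one side of each colour.

**Theorem 4** (Lins [1, Theorem 3.1]). *The code $X$ has a realization in the sphere or the projective plane if and only if its symbols can be 2-coloured so that, for all $y$ and $z$, the number*

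$$|i(y)\cap i(z)|+|i(y)|\,|i(z)|$$

*is odd exactly when $y$ and $z$ are interlaced and have the same colour.*

*Proof.* Let $H$ be the 4-regular graph traced by $X$. At a vertex $y$, let the first visit enter and leave by the half-edges $p,q$, and the second by $r,s$. In a realization their cyclic order is $p,r,q,s$. Put $\gamma_y=1$ if the black corners are $pr$ and $qs$, and $\gamma_y=0$ if they are $qr$ and $ps$. Conversely, every $\gamma\in\mathbb F_2^n$ gives a realization: attach a disc along each closed trail that follows black corners, and along each closed trail that follows white corners.

Work over $\mathbb F_2$. Let $A$ be the interlacement matrix, and put $C=A+\operatorname{diag}(\gamma)$. Let $\beta$ and $\omega$ be the numbers of black and white faces.

Exactly $2^\beta$ labellings $u:E(H)\to\mathbb F_2$ are constant around each black face. They are the labellings that satisfy, at every $y$,

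$$u(p)+u(q)=u(r)+u(s)=:t_y,\qquad u(q)+u(r)=\gamma_yt_y. \tag{3}$$

The first condition says that, along $X$, the label changes by $t_y$ at both occurrences of $y$. Each $t\in\mathbb F_2^n$ arises in this way from exactly two labellings. Following $X$ from $q$ to $r$ gives $u(q)+u(r)=(At)_y$, so the second condition says that $Ct=0$. Exchanging black and white replaces $C$ by $C+I$. Therefore

$$\beta=1+\dim\ker C,\qquad \omega=1+\dim\ker(C+I). \tag{4}$$

Put $B=C(C+I)$. The identity $t=(C+I)t+Ct$ shows that $\ker B=\ker C\oplus\ker(C+I)$. So the surface has Euler characteristic

$$\chi=n-2n+\beta+\omega=2-\operatorname{rank}B. \tag{5}$$

It is thus the sphere or the projective plane exactly when $\operatorname{rank}B\le1$.

A symmetric matrix over $\mathbb F_2$ has rank at most $1$ exactly when it has the form $ww^{\mathsf T}$, and then $w$ is its diagonal. So the condition is that $B_{yz}=B_{yy}B_{zz}$ for all $y,z$. Expanding $B$ gives

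$$B_{yz}=|i(y)\cap i(z)|+A_{yz}(1+\gamma_y+\gamma_z),\qquad B_{yy}=|i(y)|.$$

The condition therefore reads

$$|i(y)\cap i(z)|+|i(y)|\,|i(z)|\equiv A_{yz}(1+\gamma_y+\gamma_z)\pmod 2.$$

This is the stated condition for the colouring $\gamma$. ∎

## References

1. S. Lins, *Graphs of Maps*, Ph.D. thesis, University of Waterloo, 1980; arXiv:math/0305058.
2. S. Lins, A minimax theorem on circuits in projective graphs, *J. Combin. Theory Ser. B* 30 (1981), 253–262.
3. H. Okamura and P. D. Seymour, Multicommodity flows in planar graphs, *J. Combin. Theory Ser. B* 31 (1981), 75–81.
4. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
5. A. Schrijver, The Klein bottle and multicommodity flows, *Combinatorica* 9 (1989), 375–384.
6. M. de Graaf and A. Schrijver, Decomposition of graphs on surfaces, *J. Combin. Theory Ser. B* 70 (1997), 157–165.
7. J. F. Geelen and B. Guenin, Packing odd circuits in Eulerian graphs, *J. Combin. Theory Ser. B* 86 (2002), 280–295.
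8. D. Ž. Djoković, Distance-preserving subgraphs of hypercubes, *J. Combin. Theory Ser. B* 14 (1973), 263–267.
9. M. Cossarini, Discrete surfaces with length and area and minimal fillings of the circle, arXiv:2009.02415.
10. V. Delecroix, O. Fontaine and A. de Mesmay, On the size of $k$-irreducible triangulations, arXiv:2603.20030.
11. S. Lins, B. Richter and H. Shank, The Gauss code problem off the plane, *Aequationes Math.* 33 (1987), 81–95.
12. H. Crapo and P. Rosenstiehl, On lacets and their manifolds, *Discrete Math.* 233 (2001), 299–320.
13. M. Cohn and A. Lempel, Cycle decomposition by disjoint transpositions, *J. Combin. Theory Ser. A* 13 (1972), 83–89.
14. L. Traldi, Binary nullity, Euler circuits and interlace polynomials, arXiv:0903.4405.
15. V. O. Manturov, Embeddings of four-valent framed graphs into two-surfaces, arXiv:0804.4245.
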